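\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma1}{\textbf{Theorem A1}}
\newtheorem*{thma2}{\textbf{Theorem A2}}
\numberwithin{equation}{section}

\DeclareMathOperator{\Span}{Span}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Nil algebras of prescribed growth]{A direct construction of nil algebras with prescribed growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greenfeld and Zelmanov showed that the growth functions of nil algebras approximate every increasing submultiplicative function, with a small multiplicative error and a slowly growing distortion of the argument. We give a short proof which uses only linear algebra in the free algebra, and which removes the distortion.

The proof needs no wreath products and does not assume the existence of nil algebras of slow growth. As an application, $\exp(n^\alpha)$ is the growth of a nil algebra over any field, for every $0<\alpha\leq 1$.
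\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be an associative algebra over a field $F$, generated by a finite-dimensional subspace $V$. Its growth function is
$$ g_R(n)=\dim_F\left(F+V+\cdots+V^n\right). $$
Write $f\preceq g$ when there are $C,D\in\N$ with $f(n)\leq Cg(Dn)$ for all $n$, and $f\sim g$ when $f\preceq g\preceq f$. A change of $V$ preserves the $\sim$-class of $g_R$. See \cite{KL} for background.

Growth functions of infinite-dimensional algebras are increasing and submultiplicative. Smoktunowicz and Bartholdi \cite{SB} proved that the converse holds up to a polynomial factor, and Bell and Zelmanov \cite{BZ} later gave an exact description.

Much less is known about nil algebras, those in which every element is nilpotent. The first finitely generated infinite-dimensional examples are due to Golod \cite{Golod}. Over countable fields, Lenagan and Smoktunowicz \cite{LS} found examples of polynomially bounded growth, and with Young \cite{LSY} they lowered the Gel'fand--Kirillov dimension to at most $3$. Over a general field, Bell and Young \cite{BY} obtained growth below any given super-polynomial function. Alahmadi, Alsulami, Jain and Zelmanov \cite{AAJZ1} conjectured that nil algebras attain every non-linear growth type of algebras.

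The main result of Greenfeld and Zelmanov \cite[Theorems A1, A2]{GZ} is an approximate form of this conjecture. Given an increasing submultiplicative $f$ and a non-decreasing unbounded $\delta\colon\N\to\N$, they construct a finitely generated nil algebra $R$ with
$$ f\left(\frac{n}{\delta(n)}\right)\preceq g_R(n)\preceq p(n)f(n). $$
If $F$ is countable, $p$ is a polynomial independent of $f$ (their proof gives $n^{11+\varepsilon}$). For general $F$, it is any prescribed non-decreasing super-polynomial function. We prove the following.

\begin{thma1}[Countable fields]
Suppose that $f\colon\N\to\N$ is non-decreasing and $f(2n)\leq f(n)^2$ for all $n$. Over every countable field there is a finitely generated graded nil algebra $R$ with
$$ f(n)\preceq g_R(n)\preceq n^6f(n). $$
\end{thma1}

\begin{thma2}[Arbitrary fields]
Suppose that $f$ is as above and that $\omega\colon\N\to\N$ is non-decreasing and super-polynomial. Over every field there is a finitely generated graded nil algebra $R$ with
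$$ f(n)\preceq g_R(n)\preceq \omega(n)f(n). $$
\end{thma2}

Since $f(n/\delta(n))\leq f(n)$, these statements contain their namesakes in \cite{GZ}. Taking $f=1$ in the construction gives an infinite-dimensional algebra, so we also reprove the existence theorems of \cite{LS} and \cite{BY}, though not the bound $3$ of \cite{LSY}.

Without the distortion, the two bounds meet as soon as $f$ absorbs the error term. This confirms the conjecture for the following functions.

\begin{cor}\label{cor:exact}
Let $f$ be as in Theorem A1. Assume that either
\begin{itemize}
\item $F$ is countable and $nf(n)\preceq f(n)$; or
\item $f(Dn)/f(n)$ is super-polynomial for some $D\in\N$.
\end{itemize}
Then $f\sim g_R$ for a finitely generated nil $F$-algebra $R$. In particular, over every field this holds for $f(n)=\lceil\exp(n^\alpha)\rceil$ with $0<\alpha\leq1$.
\end{cor}

The oscillating nil algebras of \cite[Theorems B1, B2]{GZ} also come out of the same construction; see Corollary \ref{cor:osc}.

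The proof in \cite{GZ} starts from a slowly growing nil algebra, supplied by \cite{LSY} or \cite{BY}. It turns a monomial algebra from \cite{SB} into a locally nilpotent algebra on infinitely many generators. It then joins the two by a matrix wreath product, whose growth and nilness are controlled by \cite{AAJZ2}.

We use a single recursion instead. Smoktunowicz and Bartholdi \cite[\S6]{SB} prescribe growth by means of sets of words $W_{k+1}=W_kC_k$ with $C_k\subseteq W_k$. We allow $C_k$ to consist of \emph{linear combinations} of elements of $W_k$. Making one element nilpotent then amounts to polynomially many linear conditions on a single $C_k$, and enlarging $f$ by a polynomial factor leaves room for them. The linear combinations involved are short, and this is enough to preserve the upper bound on the growth.

Several ingredients are borrowed. Imposing nil relations at sparse dyadic degrees is the method of \cite{LS,LSY}, which we use in dual form. Lemma \ref{lem:powers} is a version of \cite[Lemma 4.1]{BY}, which builds on \cite{LS}. Related grouping and dimension arguments appear in Gubarev's recent construction of a simple nil ring \cite[\S\S6--7]{Gubarev}. Greenfeld \cite{Greenfeld} used special choices of the sets of words $C_k$ to obtain just-infinite monomial algebras. The notion of width is that of Nisan's algebraic branching programs \cite{Nisan}. The new step is to pass to linear combinations in the recursion of \cite{SB} while controlling their width. Everything we need is proved below.

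\medskip
\textit{Conventions}. We take $\N=\{1,2,\dots\}$. A function $\omega$ is super-polynomial if $\log\omega(n)/\log n\to\infty$. Words may be empty, and $|u|$ is the length of $u$.

\section{Powers and widths in the free algebra}

Let $X$ be a finite alphabet, let $A=F\langle X\rangle=\bigoplus_{n\geq0}A_n$ be the free algebra graded by length, and put $A_+=\bigoplus_{n\geq1}A_n$. Equip $A$ with the bilinear form $\langle\cdot,\cdot\rangle$ for which the words are an orthonormal basis. Distinct homogeneous components are orthogonal, and $\langle ab,a'b'\rangle=\langle a,a'\rangle\langle b,b'\rangle$ whenever $a,a'\in A_n$. Hence, for subspaces $K,U\subseteq A_n$ and any $i\geq0$,
\begin{equation}\label{eq:perp}
K\perp U\quad\Longrightarrow\quad A_iKA\perp A_iUA.
\end{equation}

The first lemma says that $L$ consecutive positions of a high power see only a small subspace of $A_L$.

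\begin{lem}\label{lem:powers}
Let $Q\subseteq A_+$ be a subspace of finite dimension $q$. There are subspaces $K(Q,L)\subseteq A_L$, of dimension $O(L^q)$ as $L\to\infty$, such that
$$ a^N\in A_i\,K(Q,L)\,A\qquad\text{for all }a\in Q,\ i\geq0,\ N\geq i+L. $$
\end{lem}

\begin{proof}
Let $D$ bound the degrees of the elements of $Q$. Every word occurring in $a^N$ has length at least $N$, so for $L<D$ we may take $K(Q,L)=A_L$. For $L\geq D$, let $[b]_L$ denote the degree-$L$ component of $b$, and put
$$ K(Q,L)=\Span\left\{[ua^mv]_L\ :\ a\in Q,\ 0\leq m\leq L,\ u,v\text{ words of length}<D\right\}. $$
Let $a_1,\dots,a_q$ be a basis of $Q$. The powers $(t_1a_1+\cdots+t_qa_q)^m$ with $m\leq L$ are polynomials in the scalars $t_j$, and together they have at most $(L+1)^q$ coefficients in $A$. The number of pairs $u,v$ does not depend on $L$. Thus $\dim K(Q,L)=O(L^q)$.

Write $a=\sum\lambda_yy$, summing over all words with $1\leq|y|\leq D$, and expand
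$$ a^N=\sum_{(y_1,\dots,y_N)}\lambda_{y_1}\cdots\lambda_{y_N}\,y_1\cdots y_N. $$
For a given tuple, let $j\geq0$ be least with $|y_1\cdots y_j|\geq i$, and let $j+m\leq N$ be greatest with $|y_1\cdots y_{j+m}|\leq i+L$. Then $0\leq m\leq L$, because $L\geq D$. Cutting after positions $i$ and $i+L$ gives
$$ y_1\cdots y_N=u'\cdot\left(u\,y_{j+1}\cdots y_{j+m}\,v\right)\cdot v', $$
where $|u'|=i$ and the bracket has length $L$. Here $y_1\cdots y_j=u'u$ with $|u|<D$, and $v$ is a proper prefix of $y_{j+m+1}$ (empty if $j+m=N$).

Group together the tuples that share $j$, $m$, $v$ and all entries other than $y_{j+1},\dots,y_{j+m}$. Replacing these $m$ entries by any others of the same total length keeps a tuple in its group. So each group contributes a scalar multiple of $u'\,[ua^mv]_L\,v'$, which lies in $A_iK(Q,L)A$.
\end{proof}

We say that $w\in A_N$, $N\geq1$, has \emph{width at most $r$} if $w=M_1M_2\cdots M_N$, where each $M_j$ is a matrix with entries in $A_1$ having at most $r$ rows and at most $r$ columns, $M_1$ is a row and $M_N$ is a column. Elements of $A_1$ have width at most $1$.

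\begin{lem}\label{lem:width}
Let $w,w_1,\dots,w_t\in A_N$ and $w'\in A_{N'}$ have width at most $r$.
\begin{enumerate}
\item The product $ww'$ has width at most $r$.
\item Every linear combination of $w_1,\dots,w_t$ has width at most $tr$.
\item If $i\geq0$, $n\geq1$ and $i+n\leq N$, then $w\in A_iUA$ for some subspace $U\subseteq A_n$ of dimension at most $r^2$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), concatenate the two factorizations. Part (2) is clear if $N=1$. Otherwise, absorb the scalars into the initial rows and place these rows side by side, stack the final columns, and form block diagonal matrices in between. For (3), let $U$ be spanned by the entries of $M_{i+1}\cdots M_{i+n}$.
\end{proof}

\section{A dyadic system of polynomials}\label{sec:system}

Let $f$ be as in Theorem A1. Fix positive integers $e_0,e_1,\dots$, which will govern the error term, such that
\begin{equation}\label{eq:e}
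e_k\leq e_{k+1}<2e_k
\end{equation}
and such that one of the following holds:
\begin{itemize}
\item[(a)] $F$ is countable and $e_k-k\to\infty$;
\item[(b)] $e_k/k\to\infty$.
\end{itemize}
Put $h_k=e_k+\lceil\log_2f(2^k)\rceil$. By \eqref{eq:e} and the assumptions on $f$,
\begin{equation}\label{eq:h}
0\leq h_{k+1}-h_k\leq h_k-1.
\end{equation}

Take an alphabet $X$ with $2^{h_0}$ letters. In case (a), let $Q_1,Q_2,\dots$ list the one-dimensional subspaces of $A_+$. In case (b), let $Q_s=A_1+\cdots+A_s$. In both cases $A_+=\bigcup_sQ_s$, and Lemma \ref{lem:powers} gives, for each fixed $s$,
\begin{equation}\label{eq:small}
\dim K(Q_s,2^k)=o(2^{e_k})\qquad\text{as }k\to\infty.
\end{equation}

\begin{prop}\label{prop:system}
There are linearly independent sets $W_k\subseteq A_{2^k}$ and $C_k\subseteq\Span W_k$, for $k\geq0$, such that:
\begin{enumerate}
\item $W_{k+1}=\{wc: w\in W_k,\ c\in C_k\}$ and $|W_k|=2^{h_k}$;
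\item all elements of $W_k\cup C_k$ have width at most $2^{e_k-1}$;
\item for every $s$ there is $k$ with $C_k\perp K(Q_s,2^k)$.
\end{enumerate}
\end{prop}

\begin{proof}
Start with $W_0=X$ and $r_0=1$. Suppose that $W_k$ has been constructed, and that its elements have width at most $r_k$, where $r_k\leq2^{e_k-1}$. We treat the spaces $Q_1,Q_2,\dots$ in order; let $Q_s$ be the first one not yet treated. If
\begin{equation}\label{eq:test}
r_k\left(1+\dim K(Q_s,2^k)\right)\leq2^{e_k-1},
\end{equation}
put $K=K(Q_s,2^k)$ and declare $Q_s$ treated. Otherwise put $K=0$. Either way,
$$ r_{k+1}:=r_k(1+\dim K)\leq2^{e_k-1}, $$
and in particular $\dim K\leq|W_k|/2$.

Each $w\in W_k$ defines a functional $\langle\cdot,w\rangle$ on $K$. Choose $B\subseteq W_k$, with $|B|\leq\dim K$, whose functionals span all of these. For every $w\in W_k\setminus B$, pick an element of $w+\Span B$ orthogonal to $K$. The chosen elements are linearly independent, and there are at least $|W_k|/2=2^{h_k-1}$ of them. By Lemma \ref{lem:width}(2) they have width at most $r_{k+1}$. By \eqref{eq:h} we can select $2^{h_{k+1}-h_k}$ of them to form $C_k$.

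Multiplication $A_{2^k}\otimes A_{2^k}\to A_{2^{k+1}}$ is bijective, so $W_{k+1}=W_kC_k$ consists of $2^{h_{k+1}}$ linearly independent elements. By Lemma \ref{lem:width}(1) they have width at most $r_{k+1}\leq2^{e_{k+1}-1}$. This continues the induction and proves (1) and (2).

While $Q_s$ is the first untreated space, $r_k$ stays constant, so \eqref{eq:test} eventually holds by \eqref{eq:small}. Hence every $Q_s$ is treated, which proves (3).
\end{proof}

\section{The nil algebra and its growth}

Keep the notation of Section \ref{sec:system}, and define
$$ I=\left\{a\in A_+\ :\ AaA\perp W_l\text{ for all sufficiently large }l\right\},\qquad R=A_+/I. $$
Clearly $I$ is an ideal. It is homogeneous: for words $u,v$ and $w\in W_l$, only one homogeneous component of $a$ contributes to $\langle uav,w\rangle$. Thus $R=\bigoplus_{n\geq1}R_n$ is generated by the finite-dimensional space $R_1$, and $g_R(n)=1+\sum_{j=1}^n\dim R_j$.

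\begin{prop}\label{prop:main}
The algebra $R$ is nil, and for every $k\geq0$,
$$ f(2^k)\leq g_R(2^k)\leq4^{k+1}\,8^{e_{k+1}}f(2^{k+1}). $$
\end{prop}

\begin{proof}
Since $W_{l+1}\subseteq\Span(W_lW_l)$, induction on $l$ shows that for $l>k$ every element of $W_l$ is a linear combination of products
\begin{equation}\label{eq:blocks}
w_1c_1w_2c_2\cdots w_tc_t\qquad\left(w_j\in W_k,\ c_j\in C_k,\ t=2^{l-k-1}\right).
\end{equation}
We call the factors $w_j,c_j$ \emph{blocks}, and write $L=2^k$ for their degree.

\medskip
\textbf{Nilness.} Let $a\in Q_s$, and choose $k$ such that $C_k$ is orthogonal to $K=K(Q_s,L)$. Given a word $u$, choose $0\leq i<2L$ such that $d=|u|+i$ is an odd multiple of $L$. By Lemma \ref{lem:powers},
$$ ua^{3L}A\subseteq A_dKA. $$
Let $w\in W_l$ with $l>k$. If $2^l<d+L$, then $w\perp A_dKA$ for reasons of degree. Otherwise, the block starting after position $d$ in \eqref{eq:blocks} belongs to $C_k$. Then $w\in A_d(\Span C_k)A$, and $w\perp A_dKA$ by \eqref{eq:perp}. Hence $a^{3L}\in I$. As the $Q_s$ cover $A_+$, the algebra $R$ is nil.

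\medskip
\textbf{Lower bound.} Let $a\in I\cap A_L$ and $w\in W_k$. For large $l$, choose a non-zero $z\in C_kC_{k+1}\cdots C_{l-1}$ with $wz\in W_l$, and a word $y$ with $\langle y,z\rangle\neq0$. Then
$$ 0=\langle ay,wz\rangle=\langle a,w\rangle\langle y,z\rangle. $$
So $I\cap A_L\perp W_k$, and therefore $\dim R_L\geq|W_k|\geq f(2^k)$.

\medskip
\textbf{Upper bound.} Fix $1\leq n\leq L$. The set $P=W_kC_k\cup C_kW_k$ has at most $2|W_{k+1}|$ elements, each of degree $2L$ and width at most $2^{e_k-1}$. Apply Lemma \ref{lem:width}(3) to every $p\in P$ and every $0\leq j\leq2L-n$, and add up the resulting subspaces. We get $U\subseteq A_n$ such that $p\in A_jUA$ for all these $p$ and $j$, and
$$ \dim U\leq2|W_{k+1}|\cdot2L\cdot4^{e_k-1}\leq2^{k+1}\,8^{e_{k+1}}f(2^{k+1}). $$
The last step uses $|W_{k+1}|\leq2^{e_{k+1}+1}f(2^{k+1})$.

Any $n$ consecutive positions of a product \eqref{eq:blocks} lie within two adjacent blocks, and the product of these two blocks is in $P$. Hence $W_l\subseteq A_iUA$ whenever $l>k$ and $i+n\leq2^l$.

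Now let $a\in A_n$ be orthogonal to $U$, and let $l>k$. Then $A_iaA\perp W_l$ for every $i$: by \eqref{eq:perp} if $i+n\leq2^l$, and for reasons of degree otherwise. Thus $a\in I$. It follows that
$$ \dim R_n\leq\dim U\leq2^{k+1}\,8^{e_{k+1}}f(2^{k+1}). $$
Summing over $1\leq n\leq2^k$ and adding $1$ gives the stated bound.
\end{proof}

It remains to choose the numbers $e_k$.

\begin{proof}[Proof of Theorem A1]
The sequence $e_k=2+\lfloor4k/3\rfloor$, that is, $2,3,4,6,7,\dots$, satisfies \eqref{eq:e} and (a). Proposition \ref{prop:main} gives
\begin{equation}\label{eq:A1}
f(2^k)\leq g_R(2^k)\leq64\cdot\left(2^{k+1}\right)^6f(2^{k+1}).
\end{equation}
Given $n$, take $k$ with $n\leq2^k<2n$. By monotonicity, $f(n)\leq g_R(2n)$ and $g_R(n)\leq64(4n)^6f(4n)$.
\end{proof}

\begin{proof}[Proof of Theorem A2]
Since $\frac1k\log_2\omega(2^k)\to\infty$, there is a non-decreasing unbounded sequence of integers $t_1,t_2,\dots$ with $1\leq t_k\leq k$ for all $k$, and $4kt_k\leq\log_2\omega(2^k)$ for large $k$. Put $e_k=2+t_1+\cdots+t_k$. Then \eqref{eq:e} holds because $t_{k+1}\leq k+1<e_k$, and (b) holds because $t_k\to\infty$. For large $k$,
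$$ \log_2\left(4^k8^{e_k}\right)\leq2k+6+3kt_k\leq4kt_k\leq\log_2\omega(2^k). $$
So Proposition \ref{prop:main} gives, for large $k$,
\begin{equation}\label{eq:A2}
f(2^k)\leq g_R(2^k)\leq\omega(2^{k+1})f(2^{k+1}).
\end{equation}
As before, $f(n)\leq g_R(2n)$ and $g_R(n)\leq\omega(4n)f(4n)$ for large $n$. The finitely many remaining $n$ are absorbed in the constants.
\end{proof}

\section{Applications}

\subsection{Exact growth types}

\begin{proof}[Proof of Corollary \ref{cor:exact}]
In the first case, iterating $nf(n)\preceq f(n)$ gives $n^6f(n)\preceq f(n)$, and Theorem A1 applies. In the second case, the function
$$ \omega(n)=\min_{m\geq n}\left\lfloor\frac{f(Dm)}{f(m)}\right\rfloor $$
is non-decreasing and super-polynomial, and $\omega(n)f(n)\leq f(Dn)$. So Theorem A2 applies. Finally, $f(n)=\lceil\exp(n^\alpha)\rceil$ is non-decreasing and satisfies
$$ \tfrac12\exp\left((2^\alpha-1)n^\alpha\right)f(n)\leq f(2n)\leq f(n)^2, $$
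so it falls under the second case.
\end{proof}

\subsection{Oscillating growth}

\begin{cor}[{\cite[Theorems B1, B2]{GZ}}]\label{cor:osc}
Let $\varphi\colon\N\to\N$ satisfy $\varphi(n)^{1/n}\to1$, and let $\omega$ be as in Theorem A2. Over any field, some finitely generated nil algebra $R$ has $g_R(n)\geq\varphi(n)$ for infinitely many $n$ and $g_R(n)\leq\omega(n)$ for infinitely many $n$. Over a countable field, the second condition can be replaced by: for each $\varepsilon>0$, $g_R(n)\leq n^{6+\varepsilon}$ for infinitely many $n$.
\end{cor}

\begin{proof}
We define $f$ to be constant on each interval $[2^k,2^{k+1})$, starting from $f(1)=2$ and alternating between two phases, each lasting at least one step. In the first phase, set $f(2^{k+1})=f(2^k)^2$ until the value of $f$ reaches that of $\varphi$. This happens because $f$ grows exponentially during the phase. In the second phase, set $f(2^{k+1})=f(2^k)$ until $f(2^{k+1})\leq k$.

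Then $f$ satisfies the hypotheses of Theorem A1. Each of the inequalities $f(n)\geq\varphi(n)$ and $f(2n)\leq\log_2n$ holds for infinitely many powers of two $n$. Over a countable field, the claim follows from \eqref{eq:A1}. In general, apply \eqref{eq:A2} with $\lceil\omega(\lceil n/2\rceil)^{1/2}\rceil$ in place of $\omega(n)$, and note that $\lceil\omega(n)^{1/2}\rceil\log_2n\leq\omega(n)$ for large $n$.
\end{proof}

\end{document}
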